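\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{preremark}{Remark}[section]
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\numberwithin{equation}{section}

\newcommand{\noi}{\noindent}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\left[\!\left[#1\right]\!\right]}

\begin{document}
\title{\textbf{Asymptotically Optimal Control of Assemble-to-Order Systems with Random Lead Times}}
\author{Claude}
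\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an assemble-to-order system, several products are built on demand from shared components. Asymptotically optimal policies are known when the component lead times are constant. When the lead times are independent and random, orders overtake one another and the state includes the age of every unit in transit. We study the optimal long-run average holding and backlog cost in this model as the demand volume $n$ grows. The bill of materials is arbitrary, and all nonanticipating replenishment and allocation policies are allowed. Lead times may be heavy tailed: we require a finite mean and a lower bound on the modulus of the characteristic function. We prove that the optimal cost divided by $\sqrt n$ converges to the value of a convex control problem driven by Gaussian random measures, and we construct policies that attain the limit. If the Laplace transforms of the lead times have no zeros in the right half-plane, as for shifted gamma, lognormal and Pareto laws, the value is given by an explicit stochastic program with one stage per component. If there is such a zero then, already for a single item, the best linear rule is strictly suboptimal in the limit problem.\\

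\noi {\bf AMS 2020 subject classifications:} 90B05, 93E20, 60F05, 60G15, 60K25.

\noi {\bf Keywords:} Assemble-to-order systems, random lead times, order crossover, asymptotic optimality, Gaussian random measures, heavy-tailed distribution, stochastic programming.
\end{abstract}

\section{Introduction}\label{sec1}

The subject of this paper is the assemble-to-order (ATO) model of inventory theory, surveyed in \cite{SZ}. A firm stocks $d$ components and builds $m$ products from them. One unit of product $k$ takes $A_{jk}$ units of component $j$, and unmet demand is backlogged. The firm decides when to order components (replenishment) and which demands to serve (allocation). Let $D(t)$, $S(t)$ and $R(t)$ be the vectors of cumulative demands, served demands and received components. Cost accrues at the rate
\begin{equation}\label{rate}
h\cdot\big(R(t)-AS(t)\big)+p\cdot\big(D(t)-S(t)\big),
\end{equation}
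where $h$ and $p$ are vectors of positive holding and backlog costs. The aim is to minimize the long-run average of \eqref{rate}.

For constant lead times the problem has been solved asymptotically. Do\u{g}ru, Reiman and Wang \cite{DRW} and Reiman and Wang \cite{RW1} bounded the cost from below by a stochastic program. This bound was shown to be asymptotically attainable for identical lead times in \cite{RW2}, and for general constant lead times by Reiman, Wan and Wang \cite{RWW}. These two papers let the lead times grow. After a change of time scale this is the same as multiplying the demand volume by a large number $n$, and the cost is then of order $\sqrt n$. A high-volume model with capacitated component production is treated in \cite{PW}.

In another standard model of supply, the lead times of each component are i.i.d., so that orders cross. Work on ATO systems of this kind has concentrated on evaluating and tuning base-stock policies; see \cite{SY,LSY,LS}. Such policies are not optimal even for a single item \cite{RBT,DMWW}. Stolyar and Wang \cite{SW} showed that the loss can be unbounded: for one item with exponential lead times they obtained cost $o(\sqrt n)$, while base-stock policies have cost of order $\sqrt n$. They examined other lead time laws by simulation. A single-item model with periodic review, in which a whole order shares one lead time, is studied in \cite{TW}. To our knowledge, no asymptotically optimal policy has been given for ATO systems with i.i.d.\ lead times.

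The method of \cite{RWW} does not carry over. With a constant lead time, the inventory position and the demand determine the net inventory one lead time later. With crossing orders, the age of each unit in transit matters. The deliveries also add noise of the same order as the demand, and the law of this noise depends on the policy.

We handle this with an idea from admission control. Budhiraja, Pipiras and Song \cite{BPS}, building on Kurtz \cite{K}, study traffic generated by heavy-tailed sessions whose arrival rate is regulated by feedback. They freeze the observation time and regard the centered workload as a martingale in the activation variable. Its quadratic variation depends on the feedback only through the rate of activations. The noise therefore converges to an integral against a Gaussian random measure, and the feedback survives only as a drift. (For infinite-server queues with exogenous arrivals, compare \cite{KP}.) We view a unit in transit as a session and an order as an activation. In \cite{BPS} the feedback rule is fixed, whereas we need the argument for every policy of cost $O(\sqrt n)$. We show that such a policy must order at a nearly constant rate and must stay within $O(\sqrt n)$ of a base-stock policy after smoothing. We also show that in the limit it cannot anticipate the Gaussian noise.

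Let $G_j$ be the lead time distribution of component $j$, and write $\bar G_j=1-G_j$ and $\hat G_j(z)=\int e^{-zt}G_j(dt)$.

\begin{assumption}\label{ass}
{\rm (a)} For each $j$, $G_j(0)=0$ and the mean $\mu_j$ of $G_j$ is finite.

\noi{\rm (b)} There are $\alpha\in(0,1)$ and $C<\infty$ such that $|\hat G_j(\ii\omega)|\ge C^{-1}e^{-|\omega|^\alpha}$ for all $j$ and all $\omega\in\RR$.
\end{assumption}

Part (a) is always in force. Part (b) is in force everywhere except in Sections \ref{sec3} and \ref{sec4} and the Appendix, which do not need it. Examples are given in Remark \ref{rem-ex}.

Our main result, Theorem \ref{main}, states that the optimal cost is $(\gamma+o(1))\sqrt n$, where $\gamma$ is the value of a Gaussian control problem. Theorem \ref{sp} computes $\gamma$ when the $\hat G_j$ have no zeros in the right half-plane. The answer is a $d$-stage stochastic program which, for constant lead times, is the Gaussian form of the program in \cite{RW1,RWW}. Its stages are set by the shortest possible lead times rather than by their means. Corollary \ref{zero} says exactly when $\gamma=0$. Proposition \ref{nonlin} shows that zeros of $\hat G_j$ make the optimal control nonlinear even for one item.

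Several other ingredients have known sources. Allocation by backlog targets is due to \cite{RW2}, and we apply it at discrete review times as in \cite{PW}. Lower bounds through weak limits of controls are standard in heavy traffic theory \cite{Ku}. That delays and right half-plane zeros limit tracking accuracy is classical in linear control with quadratic cost; see \cite{CQT}.

The results are stated in Section \ref{sec2}. Section \ref{sec3} proves a central limit theorem for the noise under control. Sections \ref{sec4} and \ref{sec5} prove the upper and lower bounds in Theorem \ref{main}, and Section \ref{sec6} analyzes the limit problem. Three auxiliary lemmas are collected in the Appendix.

We use the following notation. Processes of the inventory system are set to zero at negative times. For $x:\RR\to\RR^d$, the convolution $G*x$ has components $\int x_j(t-s)G_j(ds)$. For a nonnegative process $X$,
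\[
\av{X}=\limsup_{T\to\infty}\frac1T\int_0^T\EE X(t)\,dt .
\]
The $L^q$ norm is $\|\cdot\|_q$. Constants $C$ may change from line to line and do not depend on $n$ or on time.

\section{Model Formulation and Main Results}\label{sec2}

\subsection{The Inventory System}

The $d\times m$ matrix $A$ has nonnegative integer entries and no zero row or column. Let $D$ be a compound Poisson process in $\ZZ_+^m$ such that $D(1)$ has mean $\lambda\in(0,\infty)^m$, covariance matrix $\Lambda$ and finite sixth moments. The demand in the $n$th system is $D_n(t)=D(nt)$. Put $\tilde D_n(t)=D_n(t)-n\lambda t$ and $a=A\lambda$. Let $L_{ij}$, $i\ge1$, $j\le d$, have law $G_j$, and let $\vartheta$ be a uniform variable used for randomization. The process $D$ and all these variables are independent.

A \emph{policy} is a measurable map of the input $(\vartheta,D_n,(L_{ij}))$, defined for all $L_{ij}\in(0,\infty)$. It produces order times $0\le\sigma_1\le\sigma_2\le\cdots\to\infty$ in $[0,\infty]$, component types $J_i$, and a nondecreasing right-continuous process $S$ in $\ZZ_+^m$. The $i$th ordered unit has lead time $L_i=L_{iJ_i}$. The cumulative orders and receipts are
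\[
U_j(t)=\#\{i:J_i=j,\ \sigma_i\le t\},\qquad R_j(t)=\#\{i:J_i=j,\ \sigma_i+L_i\le t\}.
\]
We require $S\le D_n$ and $AS\le R$. The \emph{record} at time $t$ consists of $\vartheta$, the demand on $[0,t]$, the pairs $(\sigma_i,J_i)$ with $\sigma_i\le t$, and the lead times of the units received by time $t$. It generates a $\sigma$-field $\clo_t$. Policies may use the whole record but nothing else:
\begin{itemize}
\item[(NA)] Fix an input and a time $t$. Change the input in any way that preserves $\vartheta$ and the demand on $[0,t]$, and that for each $i$ with $\sigma_i\le t$ either preserves $L_{iJ_i}$ or changes it from one value above $t-\sigma_i$ to another. Then the orders and services on $[0,t]$ do not change.
\end{itemize}
The cost of a policy $\pi$ and the optimal cost are
\[
\clc_n(\pi)=\av{h\cdot(R-AS)+p\cdot(D_n-S)},\qquad \clc_n^*=\inf_\pi\clc_n(\pi).
\]
Let $Y=R-AD_n$ be the net component inventory. The cost rate is at least $c(Y(t))$, where
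\begin{equation}\label{lp}
c(y)=\min\{h\cdot(y+Ab)+p\cdot b:\ b\in\RR_+^m,\ y+Ab\ge0\}.
\end{equation}
The function $c$ is finite, convex and positively homogeneous, hence Lipschitz, and $c(y)\ge|y|/C$.

\subsection{The Gaussian Control Problem and Main Results}

A \emph{kernel} is a tuple $f=(f_0,f_1,\dots,f_d)$ of Borel functions $f_0:\RR\to\RR^m$ and $f_j:\RR\times(0,\infty)\to\RR$ such that $\int f_j(s,l)G_j(dl)=0$ for all $s$ and
\[
\|f\|^2=\int f_0(s)^T\Lambda f_0(s)\,ds+\sum_{j=1}^da_j\iint f_j(s,l)^2\,G_j(dl)\,ds<\infty .
\]
Here $s$ is the time of a demand or an order, and $l$ is a lead time. Kernels, modulo those of norm zero, form a Hilbert space $\clh$. The shift $\theta_t$ replaces $s$ by $s-t$. Let $(W(f))_{f\in\clh}$ be a centered Gaussian family with $\EE W(f)W(g)=\langle f,g\rangle$. Thus $W(f)$ is a sum of integrals against Gaussian random measures.

Let $\clh_-$ consist of the kernels that vanish for $s>0$ and for which $f_j(s,\cdot)$ is constant on $(-s,\infty)$ when $s\le0$. These describe what can be observed at time $0$. The orthogonal complement $\clh_+$ consists of the kernels with $f_0(s)=0$ for $s\le0$ and $f_j(s,l)=0$ for $l\le-s$. Call a kernel \emph{elementary} if it is bounded and has compact support in $s$. The projection onto $\clh_-$ deletes the part $s>0$ and averages $f_j(s,\cdot)$ over $l>-s$. It preserves elementary kernels, so these are dense in each of $\clh$, $\clh_-$ and $\clh_+$. The $\sigma$-fields
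\[
\clf_t=\sigma\{W(\theta_tf):f\in\clh_-\},\qquad t\in\RR,
\]
increase with $t$. If $V$ is a function of $W$, we write $V(t)$ for the same function of $W(\theta_t\,\cdot)$. When $V\in L^q$, $1\le q<\infty$, this stationary process is continuous in $L^q$.

Let $A_j\in\RR^m$ be the $j$th row of $A$. Define $\nu^j\in\clh_-$ by
\[
\nu^j_0(s)=\bar G_j(-s)A_j,\qquad \nu^j_j(s,l)=1_{\{l>-s\}}-\bar G_j(-s),\qquad s\le0,
\]
with all other entries zero. Put $N=(W(\nu^1),\dots,W(\nu^d))$. This vector represents the fluctuation of the units in transit under a base-stock policy. The Gaussian control problem has value
\begin{equation}\label{gamma}
\gamma=\inf\big\{\EE\,c\big((G*V)(0)-N\big):\ V\in L^1(\clf_0;\RR^d)\big\}.
\end{equation}
The control $V(t)$ represents the centered and scaled inventory position.

\begin{theorem}\label{main}
$\displaystyle\lim_{n\to\infty}\clc_n^*/\sqrt n=\gamma$. For every $\varepsilon>0$, the policies $\pi_n$ constructed in Section \ref{sec4} satisfy $\limsup_n\clc_n(\pi_n)/\sqrt n\le\gamma+\varepsilon$.
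\end{theorem}

Letting $\varepsilon$ tend to zero slowly with $n$ gives policies that attain $\gamma$.

We next compute $\gamma$. Let $\ell_j$ be the smallest point in the support of $G_j$. Label the components so that $\ell_1\ge\dots\ge\ell_d\ge\ell_{d+1}:=0$. For $u\ge0$ define the matrix
\begin{align}
\Gamma_{jj'}(u)={}&A_j^T\Lambda A_{j'}\int_0^u\bar G_j(x)\bar G_{j'}(x)\,dx\nonumber\\
&+1_{\{j=j'\}}\,a_j\left(\mu_j-\int_0^u\bar G_j(x)^2dx-\int_0^\infty\frac{\bar G_j(x+u)^2}{\bar G_j(x)}\,dx\right),\label{Gam}
\end{align}
with $0/0=0$. Let $\Delta_j$ be centered Gaussian with covariance $\Gamma(\ell_j)-\Gamma(\ell_{j+1})$, and let $\mathbf e_j$ be the $j$th unit vector. Define
\begin{equation}\label{rec}
c_d=c,\qquad c_{j-1}(y)=\inf_{x\in\RR}\EE\,c_j(y+x\mathbf e_j-\Delta_j),\quad j=d,\dots,1 .
\end{equation}
The function $c_{j-1}$ does not depend on $y_j,\dots,y_d$. So $c_0$ is a constant, which we call $\gamma_{\rm SP}$.

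\begin{theorem}\label{sp}
$\gamma\ge\gamma_{\rm SP}$. Equality holds if no $\hat G_j$ has a zero in $\{\mathrm{Re}\,z>0\}$.
\end{theorem}

\begin{corollary}\label{zero}
$\clc_n^*=o(\sqrt n)$ if and only if, for every $j$, $\ell_j=0$ and $\hat G_j$ has no zero in $\{\mathrm{Re}\,z>0\}$.
\end{corollary}

\begin{remark}\label{rem-ex}
Let $G_j$ be infinitely divisible with finite mean. Then $\hat G_j(z)=e^{-\ell_jz-\Psi(z)}$ with $\Psi(z)=\int(1-e^{-zt})\Pi(dt)$, and $\hat G_j$ has no zeros in the closed right half-plane. Since $1-\cos y\le4(1-e^{-y})$ for $y\ge0$,
\[
-\log|\hat G_j(\ii\omega)|\le4\Psi(|\omega|)\le4-4\log G_j(\ell_j+1/|\omega|).
\]
So Assumption \ref{ass}(b) holds if $-\log G_j(\ell_j+t)=O(t^{-\beta})$ as $t\downarrow0$ for some $\beta<1$. Theorem \ref{sp} therefore gives $\gamma$ for constant lead times and for arbitrary shifts of gamma, hyperexponential, lognormal and finite-mean Pareto laws (see \cite{SvH} for their infinite divisibility). Assumption \ref{ass} also holds for phase-type laws on $(0,\infty)$ whose transform has no imaginary zero.
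\end{remark}

\begin{remark}
Consider one item with unit rate Poisson demand, so that $c(y)=hy^++py^-$. Let $\kappa=\min_x\EE\,c(x-\xi)$ with $\xi$ standard normal. If the lead time is $\ell$ plus an exponential variable of mean $b$, a case simulated in \cite{SW}, then
\[
\gamma=\kappa\Big(\ell+\tfrac b2\big(1-e^{-2\ell/b}\big)\Big)^{1/2}.
\]
Constant controls, which correspond to base-stock policies, give $\kappa(\ell+b)^{1/2}$.
\end{remark}

For one item, let $\gamma_{\rm lin}$ be the infimum in \eqref{gamma} over the linear rules $V=x+W(f)$, $x\in\RR$, $f\in\clh_-$.

\begin{proposition}\label{nonlin}
Let $d=m=1$ and $A=1$. If $\hat G_1$ has a zero in $\{\mathrm{Re}\,z>0\}$, then $0<\gamma<\gamma_{\rm lin}$.
\end{proposition}

An example is the mixture of an exponential law and an Erlang law with $\hat G_1(z)=((1+z)^3+27)/(28(1+z)^4)$. It vanishes at $z=(1\pm3\sqrt3\,\ii)/2$. Here $\gamma_{\rm SP}=0<\gamma$, although the lead time density is positive at the origin.

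\begin{remark}
Without Assumption \ref{ass}(b) we prove only that $\limsup_n\clc_n^*/\sqrt n\le\gamma$. Uniform lead times fall in this case. If $\hat G_j(\ii\omega)=0$, the oscillating order rate $na_j(1+\cos\omega t)$ produces an asymptotically constant mean delivery rate, and our proof of the lower bound does not apply.
\end{remark}

\section{Central Limit Theorem under Control}\label{sec3}

Consider a policy for which $\bar U(t)=\EE U(t)$ is finite for all $t$. For $w:\RR\to\RR$ write $(w*dU_j)(t)=\sum_{i:J_i=j}w(t-\sigma_i)$. If $w$ vanishes on $(-\infty,-K)$, then
\begin{equation}\label{young}
\int_0^T\EE|(w*dU_j)(t)|\,dt\le\|w\|_1\,\bar U_j(T+K).
\end{equation}
Let $\clh^c$ be the set of kernels that vanish for all large $s$. For $f\in\clh^c$ put
\begin{equation}\label{Wn}
W_n(f,t)=\frac1{\sqrt n}\int_0^\infty f_0(s-t)\cdot d\tilde D_n(s)+\frac1{\sqrt n}\sum_if_{J_i}(\sigma_i-t,L_i).
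\end{equation}
Then $W_n(\theta_uf,t)=W_n(f,t+u)$, and $W_n(f,t)$ is $\clo_t$-measurable when $f\in\clh_-$.

Let $\clg_i$ be generated by $\vartheta$, the whole path of $D_n$, and the $L_{i'j}$ with $i'\le i$. With $t$ frozen, the terms of the sum in \eqref{Wn} are $\{\clg_i\}$-martingale differences by Lemma \ref{cond}(a). The integral is $\clg_0$-measurable. Hence, with $w_j(u)=\int f_j(-u,l)^2G_j(dl)$,
\begin{equation}\label{iso}
\EE W_n(f,t)^2=\int_{-t}^\infty f_0(s)^T\Lambda f_0(s)\,ds+\frac1n\sum_j\EE(w_j*dU_j)(t).
\end{equation}

Let $N_n(t)=(W_n(\nu^j,t))_{j\le d}$ and $M=R-G*U$. Then
\begin{equation}\label{Nn}
\sqrt n\,N_n=A\tilde D_n-G*A\tilde D_n-M .
\end{equation}
For $t\ge0$ define
\[
V_{n,j}(t)=U_j(t)-(AD_n)_j(t)-na_j\mu_j,\qquad e_{n,j}(t)=na_j\Big(\int_t^\infty\bar G_j(x)dx-\mu_j\bar G_j(t)\Big).
\]
Substituting into $Y=G*U+M-AD_n$ gives the basic identity
\begin{equation}\label{basic}
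Y=G*V_n-\sqrt n\,N_n+e_n .
\end{equation}
For fixed $n$, the function $e_n$ is bounded and tends to zero as $t\to\infty$.

Fix $\alpha'\in(0,1)$, with $\alpha'>\alpha$ if Assumption \ref{ass}(b) holds. For $\delta>0$ let $\varphi_\delta$ be the probability density on $[0,\infty)$ with Laplace transform
\[
\hat\varphi_\delta(z)=\exp\{1-(1+\delta z)^{\alpha'}\}.
\]
This is a scaled, exponentially tilted stable density. We have
\begin{equation}\label{decay}
0<|\hat\varphi_\delta(\ii\omega)|\le\exp\{1-\cos(\alpha'\pi/2)|\delta\omega|^{\alpha'}\},
\end{equation}
so $\varphi_\delta$, extended by zero, is smooth on $\RR$. It concentrates at $0$ as $\delta\downarrow0$.

Given policies $\pi_n$ and horizons $T_n\to\infty$, let $\tau_n$ be uniform on $[0,T_n]$ and independent of the input. We call $(\pi_n,T_n)$ \emph{steady} if
\begin{equation}\label{steady}
\EE\Big|\frac1n(w*dU_j)(\tau_n)-a_j\int w\Big|\to0
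\end{equation}
for every $j$ and every $w\in L^1(\RR)$ that vanishes on a left half-line.

\begin{lemma}\label{crit}
Suppose that $\bar U(t)/t\to na$ under each $\pi_n$, and that $\av{|\varphi_\delta*V_n|}\le C\sqrt n$ for some $\delta>0$. Then there are $T_n^0$ such that $(\pi_n,T_n)$ is steady whenever $T_n\ge T_n^0$.
\end{lemma}
\noi\textbf{Proof:} Choose $T_n^0\ge n$ so that, for all $T\ge T_n^0$,
\[
\bar U_j(T)\le(na_j+1)T,\qquad\int_0^T\EE|\varphi_\delta*V_n|\,dt\le2C\sqrt n\,T .
\]
By \eqref{young}, the upper limit of the left side of \eqref{steady} is at most $2a_j\|w\|_1$. So it suffices to treat a dense set of $w$. By \eqref{decay} and Wiener's Tauberian theorem, the functions $w=g*\varphi_\delta$ with $g\in C_c^1(\RR)$ are dense in $L^1(\RR)$, and they vanish on a left half-line. For such $w$,
\[
w*dU_j=g'*(\varphi_\delta*V_{n,j})+na_j\mu_j\,w+w*d(AD_n)_j .
\]
At time $\tau_n$, the first two terms have $L^1$ norms $O(\sqrt n)$ and $O(n/T_n)$. The third, divided by $n$, converges in $L^2$ to $a_j\int w$, since $w\in L^1\cap L^2$ and $\tau_n\to\infty$ in probability. $\Box$

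\begin{proposition}\label{clt}
Let $(\pi_n,T_n)$ be steady and let $f\in\clh^c$.

\noi{\rm (a)} $\EE W_n(f,\tau_n)^2\to\|f\|^2$ and $W_n(f,\tau_n)\Rightarrow W(f)$.

\noi{\rm (b)} Suppose also that $f\in\clh_+$. If $\Xi_n$ is a function of $\tau_n$ and of the record at time $\tau_n$, with $|\Xi_n|\le1$, then
\[
\EE\big[\Xi_n\big(e^{\ii W_n(f,\tau_n)}-e^{-\|f\|^2/2}\big)\big]\to0 .
\]
\end{proposition}
\noi\textbf{Proof:} The second moments converge by \eqref{iso} and \eqref{steady}. By approximation we may therefore assume that $f$ is elementary. Write $W_n(f,\tau_n)=\xi_n+\sum_id_{n,i}$ according to \eqref{Wn}, and put $s_1^2=\sum_ja_j\int w_j$ and $s_0^2=\|f\|^2-s_1^2$. By the central limit theorem for compound Poisson integrals, $\EE e^{\ii\xi_n}\to e^{-s_0^2/2}$.

We use the martingale central limit theorem \cite[Corollary 3.1]{HH}. If martingale differences are bounded by constants tending to zero, and the sum of their conditional variances tends in probability to a constant $s_1^2$, then their sum converges in law to $N(0,s_1^2)$. These hypotheses survive a change of measure whose density is uniformly bounded and measurable for the initial $\sigma$-field. Consequently
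\begin{equation}\label{stable}
\EE\big[\Xi_n'\big(e^{\ii\sum_id_{n,i}}-e^{-s_1^2/2}\big)\big]\to0
\end{equation}
for all uniformly bounded $\Xi_n'$ that are measurable for the initial $\sigma$-field.

For (a), use the filtration $\clg_i\vee\sigma(\tau_n)$. We have $|d_{n,i}|\le C/\sqrt n$, and the conditional variances add up to
\begin{equation}\label{bracket}
\frac1n\sum_j(w_j*dU_j)(\tau_n),
\end{equation}
which tends to $s_1^2$ by \eqref{steady}. Take $\Xi_n'=e^{\ii\xi_n}$ in \eqref{stable}.

For (b), add the record at time $\tau_n$ to this filtration, and put $u_i=\tau_n-\sigma_i$. Since $f\in\clh_+$, we have $d_{n,i}=0$ if $L_i\le u_i$. On $\{L_i>u_i\}$, Lemma \ref{cond}(b) shows that $d_{n,i}$ has conditional mean zero. The conditional variances now add up to
\[
\frac1n\sum_i1_{\{L_i>u_i\}}\frac{w_{J_i}(u_i)}{\bar G_{J_i}(u_i)} .
\]
The difference between this sum and \eqref{bracket} is a martingale sum in the first filtration. Since $w_j\le C\bar G_j$, its second moment is at most $Cn^{-2}\sum_j\EE(w_j*dU_j)(\tau_n)$, which tends to zero. So \eqref{stable} holds with $\Xi_n'=\Xi_ne^{\ii\xi_n}$. Finally, $\xi_n$ involves only demand increments after $\tau_n$. It is therefore independent of $\Xi_n$, and (b) follows. $\Box$\\

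Since $W_n(f,t)$ is linear in $f$, part (a) also gives joint convergence for finitely many kernels.

\section{Asymptotically Optimal Policies}\label{sec4}

Fix $\varepsilon>0$. Bounded Lipschitz functions of finitely many variables $W(f)$, with $f\in\clh_-$ elementary, are dense in $L^1(\clf_0)$. Convolution with $G$ is bounded on $L^1$, and shifts are continuous. So we can choose such a control $V=F(W(f^1),\dots,W(f^r))$ and $\eta>0$ with
\begin{equation}\label{near}
\EE\,c\big((G*V^\eta)(0)-N\big)\le\gamma+\varepsilon,\qquad V^\eta(t)=\frac1\eta\int_{t-\eta}^tV(s)\,ds .
\end{equation}
Constants in this section may depend on these choices.\\

\noi\emph{Replenishment.} For $t\ge0$ let
\begin{align*}
v_n(t)&=\frac1\eta\int_{(t-\eta)^+}^tF\big(W_n(f^1,s),\dots,W_n(f^r,s)\big)\,ds,\\
Z_j(t)&=\sup_{0\le s\le t}\big\{(AD_n)_j(s)+\tfrac12na_j(t-s)\big\},
\end{align*}
and place orders so that
\begin{equation}\label{policy}
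U_j(t)=\big\lfloor na_j\mu_j+Z_j(t)+\sqrt n\,v_{n,j}(t)\big\rfloor .
\end{equation}
The function $v_n$ is bounded and Lipschitz on $\RR$, uniformly in $n$, and $Z_j(t)-na_jt/2$ is nondecreasing. So for large $n$ the right side of \eqref{policy} is nonnegative and nondecreasing.

The rule is well defined by recursion. Given the orders placed so far, compute $v_n$ as if there were no further orders, and order again when the right side of \eqref{policy} first increases. A new order does not alter $v_n$ up to the time it is placed. Only finitely many orders occur in a bounded interval, and each step uses only the record.

By time reversal, $Z_j(t)-(AD_n)_j(t)$ is nonnegative and stochastically smaller than $\sup_{u\ge0}\{a_ju/2-(AD)_j(u)\}$. This supremum has an exponential tail, because $\exp\{\rho(a_ju/2-(AD)_j(u))\}$ is a supermartingale for small $\rho>0$. Hence
\begin{equation}\label{Vn}
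V_n=\sqrt n\,v_n+E_n,\qquad\sup_t\|E_n(t)\|_6\le C .
\end{equation}

\noi\emph{Allocation.} Let $b(y)$ be the Lipschitz minimizer of \eqref{lp} provided by Lemma \ref{select}, and define the target
\[
S^\circ(t)=D_n(t)-b(Y(t)).
\]
Choose $t_0=t_0(n)$ with $na_j(\int_{t_0}^\infty\bar G_j+\mu_j\bar G_j(t_0))\le1$ for all $j$. Demands are served only at the review times $t_0+q/n$, $q\in\ZZ_+$. At a review, serve one unit at a time, as long as some product $k$ has $S_k+1\le S_k^\circ$ and has all its components in stock. This completes the definition of $\pi_n$.\\

\noi\textbf{Proof of Theorem \ref{main} (upper bound):} By Lemma \ref{alloc} below, it suffices to bound $\av{c(Y)}$. By \eqref{Vn}, Lemma \ref{crit} applies. Choose $T_n\ge T_n^0$ such that
\[
\EE\,c(Y(\tau_n))\ge\av{c(Y)}-1,\qquad\EE|e_n(\tau_n)|\le1 .
\]
By \eqref{basic} and \eqref{Vn},
\[
n^{-1/2}\,\EE\,c(Y(\tau_n))=\EE\,c\big((G*v_n)(\tau_n)-N_n(\tau_n)\big)+o(1).
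\]
Let $G_j^\eta$ be the convolution of $G_j$ with the uniform law on $[0,\eta]$. Up to an error that vanishes in $L^1$, the $j$th component of $(G*v_n)(\tau_n)$ is
\[
\int F_j\big(W_n(\theta_{-s}f^1,\tau_n),\dots,W_n(\theta_{-s}f^r,\tau_n)\big)\,G_j^\eta(ds).
\]
By Proposition \ref{clt}(a), the $L^1$ distance between the integrands at $s$ and $s'$ has upper limit at most $C\sum_{q\le r}\|\theta_{-s}f^q-\theta_{-s'}f^q\|$. The integrand is bounded. So we may replace $G_j^\eta$ by a finitely supported law, at an arbitrarily small cost in $L^1$ for large $n$, and likewise in the Gaussian model. Proposition \ref{clt}(a) then gives
\[
(G*v_n)(\tau_n)-N_n(\tau_n)\Rightarrow(G*V^\eta)(0)-N .
\]
These variables are bounded in $L^2$, so the expected costs converge. By \eqref{near}, $\limsup_n\clc_n(\pi_n)/\sqrt n\le\gamma+\varepsilon$. $\Box$\\

It remains to show that allocation adds only a bounded cost.

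\begin{lemma}\label{alloc}
For all large $n$, $\clc_n(\pi_n)\le\av{c(Y)}+C$.
\end{lemma}
\noi\textbf{Proof:} At a review time $t$ let
\[
Q_k(t)=\max\Big\{0,\ -S_k^\circ(t),\ \max_{1\le q\le n(t-t_0)}\big(S_k^\circ(t-q/n)-S_k^\circ(t)\big)\Big\}.
\]
A unit is served only if the target permits it at that time. So $S_k(t)-S_k^\circ(t)\le Q_k(t)$.

Suppose that $S_k^\circ-S_k\ge1$ after the review. Then $(R-AS)_j<A_{jk}$ for some $j$. Since $R-AS^\circ=Y+Ab(Y)\ge0$,
\[
A_{jk}>\big(A(S^\circ-S)\big)_j\ge A_{jk}(S_k^\circ-S_k)-\sum_{k'}A_{jk'}Q_{k'} .
\]
Thus in all cases $|S-S^\circ|\le C(1+|Q|)$. The cost rate after the review is therefore at most $c(Y(t))+C(1+|Q(t)|)$.

By Lemma \ref{incr} and the Lipschitz property of $b$,
\[
S_k^\circ(t-q/n)-S_k^\circ(t)=-\lambda_kq+\xi_q,\qquad\|\xi_q\|_6\le C\sqrt q .
\]
Hence
\[
\EE(\xi_q-\lambda_kq)^+\le\frac{\EE|\xi_q|^6}{(\lambda_kq)^5}\le\frac C{q^2},
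\]
which is summable in $q$. For fixed $n$, $\|S_k^\circ(t)-n\lambda_kt\|_6=O(\sqrt t)$, so the same inequality gives $\EE(-S_k^\circ(t))^+\to0$. It follows that $\limsup_t\EE|Q(t)|\le C$.

Between reviews $S$ is constant. By Lemma \ref{incr}, the cost rate and $c(Y)$ then change by at most $C$ in expectation. The cost before $t_0$ is finite and does not affect the average. $\Box$

\section{The Lower Bound}\label{sec5}

By Section \ref{sec4}, we can choose policies $\pi_n$ with
\[
\av{c(Y)}\le\clc_n(\pi_n)\le\clc_n^*+1\le C\sqrt n .
\]
Nothing is assumed about their form. The following lemma is the only step of the lower bound that uses Assumption \ref{ass}(b).

\begin{lemma}\label{apriori}
Under $\pi_n$, $\bar U(t)/t\to na$ as $t\to\infty$. For each $\delta>0$ there is a constant $C_\delta$ such that the derivatives of $\varphi_\delta$ satisfy
\[
\av{|\varphi_\delta^{(q)}*V_n|}\le C_\delta\sqrt n,\qquad q=0,1,2 .
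\]
\end{lemma}
\noi\textbf{Proof:} Fix $n$ and $\eta\in(0,1)$. Since $\av{|Y|}<\infty$, for large $t$ there are $t'\in[(1-\eta)t,t]$ and $t''\in[(1+\eta)t,(1+2\eta)t]$ at which $\EE|Y|$ is bounded uniformly in $t$. Lemma \ref{cond}(a) gives $\EE R=G*\bar U$. Therefore
\[
G_j(\eta t)\,\bar U_j(t)\le\EE R_j(t'')\le na_j(1+2\eta)t+O(1).
\]
Also $U(t)\ge R(t')=AD_n(t')+Y(t')$, so that $\EE(na_jt-U_j(t))^+\le na_j\eta t+o(t)$. As $\eta$ is arbitrary, $\EE|U(t)-nat|=o(t)$. This proves the first claim and shows that
\begin{equation}\label{sublin}
\sup_{s\le T}\EE|V_n(s)|=o(T).
\end{equation}
By \eqref{iso} and \eqref{young}, $\av{|N_n|}\le C$. Then \eqref{basic} gives $\av{|G*V_n|}\le C\sqrt n$.

Fix $j$. The function $\hat G_j(\ii\omega)$ has a bounded derivative, because $\mu_j<\infty$. By \eqref{decay} and Assumption \ref{ass}(b), the function
\[
\omega\mapsto(\ii\omega)^q\,\hat\varphi_\delta(\ii\omega)/\hat G_j(\ii\omega)
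\]
and its derivative are square integrable. It is therefore the Fourier transform of some $\psi\in L^1(\RR)$, and $\varphi_\delta^{(q)}=\psi*G_j$.

The function $\psi$ need not vanish on the negative axis, so we truncate. Let $V^T=V_{n,j}1_{[0,T]}$. On $[0,T]$ we have $\varphi_\delta^{(q)}*V_{n,j}=\psi*(G_j*V^T)$. Hence
\[
\int_0^T\EE|\varphi_\delta^{(q)}*V_{n,j}|\,dt\le\|\psi\|_1\left(\int_0^T\EE|G_j*V_{n,j}|\,dt+\int_0^T\EE|V_{n,j}(s)|\,\bar G_j(T-s)\,ds\right).
\]
The last integral is $o(T)$, by \eqref{sublin} and $\mu_j<\infty$. Divide by $T$ and let $T\to\infty$. $\Box$\\

\noi\textbf{Proof of Theorem \ref{main} (lower bound):} Pass to a subsequence along which $\clc_n^*/\sqrt n$ tends to its lower limit $\gamma_*$. Fix $\delta>0$. By Lemmas \ref{crit} and \ref{apriori}, we can choose $T_n$ so large that $(\pi_n,T_n)$ is steady and
\[
\EE\,c(Y(\tau_n))\le\clc_n^*+2,\qquad\EE|e_n(\tau_n)|\le1,\qquad\EE|(\varphi_\delta^{(q)}*V_n)(\tau_n)|\le2C_\delta\sqrt n
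\]
for $q=0,1,2$. Define
\[
v_n(t)=n^{-1/2}(\varphi_\delta*V_n)(\tau_n+t),\qquad t\le0 .
\]
Our processes vanish at negative times, so
\begin{equation}\label{vb}
\EE|v_n^{(q)}(t)|\le2C_\delta,\qquad t\le0,\quad q=0,1,2 .
\end{equation}

\emph{Smoothing.} Jensen's inequality gives $\EE\,c((\varphi_\delta*Y)(\tau_n))\le\EE\,c(Y(\tau_n))$. By Proposition \ref{clt}(a) and dominated convergence,
\[
\limsup_n\EE|(\varphi_\delta*N_n)(\tau_n)-N_n(\tau_n)|\le\epsilon(\delta):=\sum_j\int\|\theta_{-s}\nu^j-\nu^j\|\,\varphi_\delta(s)\,ds ,
\]
and $\epsilon(\delta)\to0$ as $\delta\to0$. Convolving \eqref{basic} with $\varphi_\delta$, we obtain
\begin{equation}\label{pre}
\limsup_n\EE\,c\big((G*v_n)(0)-N_n(\tau_n)\big)\le\gamma_*+C\epsilon(\delta),
\end{equation}
where $C$ does not depend on $\delta$.

\emph{Passage to the limit.} By \eqref{vb}, the suprema of $|v_n|$ and $|v_n'|$ over each compact interval are bounded in $L^1$. So $\{v_n\}$ is tight in $C((-\infty,0];\RR^d)$. Along a further subsequence, $v_n$ converges in law jointly with $W_n(f,\tau_n)$ for $f$ in a countable dense subset of $\clh^c$. By Proposition \ref{clt}(a), the limit is a continuous process $v$ together with a copy of $W$, and the joint convergence extends to all $f\in\clh^c$.

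Fatou's lemma gives $\EE|v(t)|\le2C_\delta$. Together with \eqref{vb}, this shows that the part $s>K$ of the integrals $(G*v_n)(0)$ and $(G*v)(0)$ is small in $L^1$ for large $K$, uniformly in $n$. Thus $(G*v_n)(0)-N_n(\tau_n)\Rightarrow(G*v)(0)-N$. By Fatou's lemma and \eqref{pre},
\begin{equation}\label{lim}
\EE\,c\big((G*v)(0)-N\big)\le\gamma_*+C\epsilon(\delta).
\end{equation}

\emph{The limit is admissible.} Put $V=\EE[v(0)\,|\,W]$. The variables $v_n(0)$ and $W_n(f,\tau_n)$, $f\in\clh_-$, are functions of $\tau_n$ and the record at that time. By Proposition \ref{clt}(b), the family consisting of $v(0)$ and $(W(f))_{f\in\clh_-}$ is independent of $(W(f))_{f\in\clh_+}$. Hence $V\in L^1(\clf_0;\RR^d)$.

For $u\ge0$, the laws of $\tau_n-u$ and $\tau_n$ differ by at most $u/T_n$ in total variation. So $(v(-u),W(\theta_{-u}\,\cdot))$ has the same law as $(v(0),W)$. It follows that $\EE[v(-u)\,|\,W]=V(-u)$. Conditioning on $W$ in \eqref{lim} and using Jensen's inequality,
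\[
\gamma\le\EE\,c\big((G*V)(0)-N\big)\le\gamma_*+C\epsilon(\delta).
\]
Letting $\delta\to0$ gives $\gamma\le\gamma_*$. $\Box$

\section{Solution of the Gaussian Control Problem}\label{sec6}

We first identify the variables that a control can produce.

\begin{lemma}\label{range}
If $\hat G_j$ has no zero in $\{\mathrm{Re}\,z>0\}$, then $\{(G_j*X)(0):X\in L^2(\clf_0)\}$ is dense in $L^2(\clf_{-\ell_j})$.
\end{lemma}
\noi\textbf{Proof:} We drop the index $j$ and recall two facts about the Hardy space $H^2$ of the right half-plane \cite{Ho}. By the Beurling--Lax theorem, the Laplace transform maps the closure of $G*L^2(0,\infty)$ onto $IH^2$, where $I$ is the inner factor of $\hat G$. Also, a bounded analytic function that is continuous and nonzero on the closed half-plane has inner factor $e^{-\ell'z}$ for some $\ell'\ge0$. So the closure of $G*L^2(0,\infty)$ is $L^2(\ell',\infty)$. Comparing supports gives $\ell'=\ell$.

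Let $\zeta\in L^2(\clf_{-\ell})$ be orthogonal to all $(G*X)(0)$. Taking $X=1$ gives $\EE\zeta=0$. Now let $X$ be a bounded centered function of finitely many $W(f)$ with $f\in\clh_-$ elementary, and put $k(s)=\EE[\zeta X(-s)]$. The stationary process $X(\cdot)$ has a covariance function of compact support. Hence, for compactly supported $g$,
\[
\Big|\int kg\Big|\le\|\zeta\|_2\,\Big\|\int g(s)X(-s)\,ds\Big\|_2\le C\|g\|_2 ,
\]
and so $k\in L^2$. Since $X(-t)\in L^2(\clf_0)$ for $t\ge0$, we have $\int k(t+s)G(ds)=0$ for all $t\ge0$. This says that $k$ is orthogonal to $G*L^2(0,\infty)$. As $k$ is continuous, $k(\ell)=0$. The variables $X(-\ell)$ and the constants span a dense subspace of $L^2(\clf_{-\ell})$, so $\zeta=0$. $\Box$\\

\noi\textbf{Proof of Theorem \ref{sp}:} Let
\[
\gamma'=\inf\{\EE\,c(\xi-N):\ \xi_j\in L^1(\clf_{-\ell_j}),\ j\le d\}.
\]
Since $(G_j*V_j)(0)$ is $\clf_{-\ell_j}$-measurable, $\gamma\ge\gamma'$. If there are no zeros, Lemma \ref{range} gives $\gamma=\gamma'$. We show that $\gamma'=\gamma_{\rm SP}$.

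The vector $N-\EE[N\,|\,\clf_{-u}]$ is obtained by removing from each $\nu^j$ its projection onto $\theta_{-u}\clh_-$. What remains of the demand part is $\bar G_j(-s)A_j1_{(-u,0]}(s)$. The lead time part is unchanged for $s=-x>-u$, where its variance under $G_j$ is $\bar G_j(x)-\bar G_j(x)^2$. For $s=-u-x$ with $x\ge0$, it becomes
\[
1_{\{l>x+u\}}-1_{\{l>x\}}\frac{\bar G_j(x+u)}{\bar G_j(x)},
\]
with variance $\bar G_j(x+u)-\bar G_j(x+u)^2/\bar G_j(x)$. Integrating in $s$ shows that $N-\EE[N\,|\,\clf_{-u}]$ has covariance $\Gamma(u)$. We may therefore take
\[
\Delta_j=\EE[N\,|\,\clf_{-\ell_{j+1}}]-\EE[N\,|\,\clf_{-\ell_j}] ,
\]
and this vector is independent of $\clf_{-\ell_j}$.

Put $y^0=-\EE[N\,|\,\clf_{-\ell_1}]$ and $y^j=y^{j-1}+\xi_j\mathbf e_j-\Delta_j$. Then $y^{j-1}$ is $\clf_{-\ell_j}$-measurable and $y^d=\xi-N$. By \eqref{rec},
\[
\EE\,c_j(y^j)\ge\EE\,c_{j-1}(y^{j-1}).
\]
The functions $c_j$ are nonnegative and Lipschitz. So the difference between the two sides can be made arbitrarily small by taking $\xi_j$ to be a suitable bounded Borel function of $y^{j-1}$. Choosing $\xi_1,\dots,\xi_d$ in turn gives $\gamma'=c_0=\gamma_{\rm SP}$. $\Box$\\

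\noi\textbf{Proof of Corollary \ref{zero}:} If the condition holds, all the $\Delta_j$ vanish and $\gamma=\gamma_{\rm SP}=0$.

Conversely, let $\gamma=0$. Then each $N_j$ is an $L^1$ limit of variables $(G_j*X)(0)$ with $X\in L^1(\clf_0)$. In particular $N_j$ is $\clf_{-\ell_j}$-measurable, so $\Gamma_{jj}(\ell_j)=0$. As $A_j^T\Lambda A_j>0$, this forces $\ell_j=0$.

Suppose that $\hat G_j(z)=0$ with $\mathrm{Re}\,z>0$. In the integral
\[
\int_0^\infty e^{-zt}(G_j*X)(t)\,dt ,
\]
the values $X(s)$ with $s\ge0$ contribute $\hat G_j(z)\int_0^\infty e^{-zs}X(s)ds=0$. So the integral is $\clf_0$-measurable. Passing to the limit, so is $\int_0^\infty e^{-zt}N_j(t)\,dt$. But the demand part of its kernel at $s>0$ is
\[
e^{-zs}A_j\int_0^\infty e^{-zu}\bar G_j(u)\,du=\frac{e^{-zs}}z\,A_j\ne0,
\]
a contradiction. $\Box$\\

\noi\textbf{Proof of Proposition \ref{nonlin}:} We drop the component index. Corollary \ref{zero} gives $\gamma>0$. Let $\mathcal R$ be the closure of $\{\int\theta_{-s}f\,G(ds):f\in\clh_-\}$, and let $g$ be $\nu$ minus its projection onto $\mathcal R$. Then
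\[
\gamma_{\rm lin}=\kappa\|g\|=\EE\,c(x_*\|g\|-W(g)),
\]
where $x_*$ is the minimizer in the definition of $\kappa$.

For $t\ge0$ let $g_t$ be the projection of $\theta_tg$ onto $\clh_-$. The map $t\mapsto g_t$ is continuous, $(g_t)_u=g_{t+u}$, and $\|g_t\|\to0$ as $t\to\infty$.

We claim that $g_\ell\ne0$. Let $z$ be the given zero, and view demand parts as functions of $u=-s\ge0$. For elements of $\mathcal R$ they vanish on $[0,\ell)$ and integrate to zero against $e^{-zu}$. So the demand part of $g$ equals $\bar G=1$ on $[0,\ell)$, and its integral against $e^{-zu}$ is $1/z$. The part of this integral over $[\ell,\infty)$ is $e^{-z\ell}/z\neq0$, which proves the claim.

Suppose that $\gamma=\gamma_{\rm lin}$. Then for each $X\in L^2(\clf_0)$, the function
\[
\epsilon\mapsto\EE\,c\big(x_*\|g\|-W(g)+\epsilon(G*X)(0)\big)
\]
is minimal at $0$. As $W(g)$ has a density, differentiation gives
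\[
\EE[\zeta\,(G*X)(0)]=0,\qquad\zeta=h-(h+p)1_{\{W(g)>x_*\|g\|\}} .
\]
Take $X=H_q(W(f))$, where $H_q$ is the $q$th Hermite polynomial for the standard normal law, $q\ge1$, and $f\in\clh_-$ has norm one. The $q$th Hermite coefficient of $\zeta$ is a nonzero multiple of $H_{q-1}(x_*)$, and $\langle g,\theta_{-s}f\rangle=\langle g_s,f\rangle$. Hence
\[
H_{q-1}(x_*)\int\langle g_s,f\rangle^q\,G(ds)=0 .
\]

If $x_*\ne0$, the case $q=2$ gives $g_s=0$ for $G$-almost every $s$. By continuity $g_\ell=0$, a contradiction.

If $x_*=0$, then $H_{q-1}(x_*)\ne0$ for all odd $q$. Let $L$ have law $G$. Each bounded variable $\langle g_L,f\rangle$ has vanishing odd moments, so the law of $g_L$ on $\clh$ is symmetric. Its support contains $g_\ell$ and lies in $\{g_s:s\ge\ell\}\cup\{0\}$. Thus $g_s=-g_\ell$ for some $s>\ell$. Iterating gives $\|g_{\ell+k(s-\ell)}\|=\|g_\ell\|>0$ for all $k$, which contradicts $\|g_t\|\to0$. $\Box$

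\appendix
\section{Auxiliary Results}

\begin{lemma}\label{cond}
For every policy the following hold.

\noi{\rm (a)} $(\sigma_i,J_i)$ is $\clg_{i-1}$-measurable. Given $\clg_{i-1}$, the lead time $L_i$ has law $G_{J_i}$.

\noi{\rm (b)} Fix $t$. Given $\clg_{i-1}\vee\clo_t$, on the event $\{\sigma_i+L_i>t\}$, the lead time $L_i$ has the law $G_{J_i}$ conditioned on $(t-\sigma_i,\infty)$.

\noi{\rm (c)} $\clo_t$ is independent of the increments of $D_n$ after $t$.
\end{lemma}
\noi\textbf{Proof:} Units with $\sigma_i=\infty$ play no role, and we give them type $1$.

For (a), apply (NA) with $t=\sigma_i$. Any unit $i'\ge i$ ordered by that time has age zero, and lead times are positive. So changing the $L_{i'j}$ with $i'\ge i$ does not change $(\sigma_i,J_i)$.

For (b), fix the whole input except the row $(L_{ij})_j$. This fixes $(\sigma_i,J_i)$. By (NA), the record at time $t$ is the same for all values of the row with $L_i>t-\sigma_i$. On this event, which belongs to $\clo_t$, every $\clg_{i-1}\vee\clo_t$-measurable variable is thus a function of the rest of the input. The rest of the input is independent of the row, and (b) follows.

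For (c), note that by (NA) the record is a function of $\vartheta$, the $L_{ij}$ and the demand on $[0,t]$. $\Box$

\begin{lemma}\label{incr}
Under the policy \eqref{policy}, for $t\ge s\ge t_0$,
\[
\|\tilde D_n(t)-\tilde D_n(s)\|_6+\|Y(t)-Y(s)\|_6\le C\big(1+\sqrt{n(t-s)}\big).
\]
\end{lemma}
\noi\textbf{Proof:} The bound for $\tilde D_n$ holds for all real $s\le t$, by Rosenthal's inequality. By Minkowski's inequality it also holds for $G*A\tilde D_n$. In \eqref{basic}, we have $|e_n|\le C$ on $[t_0,\infty)$. By \eqref{Vn}, the increment of $G*V_n$ has $L^6$ norm at most $C+C\sqrt n\min(1,t-s)$, which is of the required size. In view of \eqref{Nn}, it remains to treat $M$.

With $s$ and $t$ frozen, $M_j(t)-M_j(s)$ is a sum of $\{\clg_i\}$-martingale differences, namely the centered indicators of the events $\{J_i=j,\ s<\sigma_i+L_i\le t\}$. They are bounded by $1$, and their conditional variances add up to at most
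\[
B=(G_j*U_j)(t)-(G_j*U_j)(s).
\]
By the Burkholder--Rosenthal inequality \cite[Theorem 2.12]{HH},
\[
\EE|M_j(t)-M_j(s)|^6\le C(\EE B^3+\EE B).
\]
The initial order $na_j\mu_j$ contributes at most $na_j\mu_j\bar G_j(t_0)\le1$ to $B$. By \eqref{Vn}, the remaining terms have $L^3$ norm at most $C(1+n(t-s))$. This gives the result. $\Box$

\begin{lemma}\label{select}
The linear program \eqref{lp} has a minimizer $b(y)$ that is Lipschitz in $y$.
\end{lemma}
\noi\textbf{Proof:} By Hoffman's bound \cite{Hof}, for a fixed matrix $P$, the nonempty polyhedra $\{b:Pb\le\beta\}$ depend on $\beta$ in a Lipschitz way in the Hausdorff distance. So the minimum of a linear function over such a polyhedron, when finite, is Lipschitz in $\beta$. The set of minimizers of \eqref{lp} is a polyhedron of this form, and its right side is Lipschitz in $y$. Minimize $b_1$ over it and add the minimal value as a constraint. Repeat with $b_2,\dots,b_m$. Each coordinate obtained in this way is Lipschitz in $y$. $\Box$

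\end{document}
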